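\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RL}[1]{\mathcal{R}_n(#1,[\,])}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Racah problems beyond the oscillator algebra]{Racah problems beyond the oscillator algebra,\\ the general linear Lie algebra,\\ and Zariski density of braid group representations}
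\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intermediate Casimir operators of an $n$-fold tensor product generate a Lie algebra. For the oscillator algebra it is $\fsl_{n-1}$ up to its centre. We show that this is an isolated phenomenon. For every symmetrizable contragredient Lie algebra, every $n\geq 3$ and generic highest weights, these operators generate the whole general linear Lie algebra of each multiplicity space of connected support, the only exception being the oscillator algebra. For a simple Lie algebra the same holds for finite-dimensional modules whose highest weights avoid finitely many hyperplanes, and for $\fsl_2$ it holds for all spins. We also prove Zariski density for the monodromy of the corresponding Knizhnik--Zamolodchikov equations and for the braid group representations on generic Verma modules of $U_q(\g)$, for every simple $\g$ and every $q$ that is not a root of unity. This includes all Lawrence representations.
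\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We determine the Lie algebra that the intermediate Casimir operators $Q_K$, $K\subset\{1,\dots,n\}$, generate on the multiplicity spaces of a tensor product of $n$ generic highest weight modules. We then use the answer and its quantum analogue to compute the Zariski closures of the associated representations of braid groups.

Under multiplication, the $Q_K$ generate the Racah algebra, which governs the recoupling coefficients. For $\fsl_2$ it was introduced in \cite{GZ} when $n=3$, extended to all $n$ in \cite{DGVV}, and presented by generators and relations in \cite{CGPV}. Cramp\'e, van de Vijver and Vinet \cite{CVV} found that for the oscillator algebra the $Q_K$ close under the commutator alone, on $\fsl_{n-1}$ plus a centre. This explains why the $3nj$-symbols of that algebra are matrix elements of rotations, and hence multivariate Krawtchouk polynomials. It also raises the question of which Lie algebra takes the place of $\fsl_{n-1}$ for other algebras.

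The same question is important for braid groups, because this Lie algebra is generated, up to scalars, by the residues of the Knizhnik--Zamolodchikov (KZ) connection. It has been answered for some small modules. The case of spin $\frac12$ is the universality of the exchange interaction \cite{KBLW}. Marin treated the representations coming from Hecke and Birman--Murakami--Wenzl algebras \cite{M1,M3} and the Lawrence--Krammer representation \cite{M2}; see also \cite{St}. The Jones representations were shown to be dense by Freedman, Larsen and Wang \cite{FLW} and by Kuperberg \cite{Ku}, who proposed the coloured Jones representations and those of other Lie algebras as the next cases. Density results for the $\mathrm{SO}(3)$ theory at roots of unity can be found in \cite{DGS}. For the higher Lawrence representations \cite{La}, which come from Verma modules of $U_q(\fsl_2)$, irreducibility was proved in \cite{JK,LTV}. To our knowledge, even irreducibility was open for generic highest weights of an arbitrary simple Lie algebra.

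Let $n\geq3$, and let $S_\beta$ be the space of singular vectors of weight $\lambda_1+\dots+\lambda_n-\beta$ in a tensor product of modules of highest weights $\lambda_1,\dots,\lambda_n$. Assume that the support of $\beta$ is connected, since otherwise the problem factorizes. We prove the following.
\begin{itemize}
\item For any symmetrizable contragredient Lie algebra, in particular any symmetrizable Kac--Moody algebra, the $Q_K$ generate $\gl(S_\beta)$ as soon as three of the weights are generic. The only exception is the one found in \cite{CVV} (Theorem \ref{generic}).
\item For any simple $\g$ and any $q$ that is not a root of unity, the Zariski closure of the pure braid group acting through $U_q(\g)$ contains $\mathrm{SL}(S_\beta)$ for very general weights, which may be taken all equal (Theorem \ref{quantum}).
\item For any simple $\g$, both conclusions hold for all finite-dimensional modules whose highest weights avoid finitely many hyperplanes, depending on $\beta$ and $n$; in the quantum statement $|q|>1$ is fixed. Tensor powers are included (Theorem \ref{finite}).
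\item For $\fsl_2$, both conclusions hold for all spins, on all multiplicity spaces simultaneously, and for every $q$ that is not a root of unity (Theorem \ref{spins} and Corollary \ref{spincor}).
\end{itemize}
It follows that the KZ equations with these weights and a very general coupling constant have a differential Galois group containing $\mathrm{SL}(S_\beta)$ (Corollary \ref{KZ}).

Our method is to let highest weights tend to infinity. The recoupling operators then degenerate to operators that move one simple root from one factor to another. The Casimir eigenvalues contain a quadratic term $(\gamma,\gamma)$, and with its help we combine these operators into one of rank one. For the oscillator algebra this term vanishes. We borrow the passage between residues and monodromy from \cite{MTL,M2}, the density criterion from \cite{Ku}, the $q$-oscillators from \cite{Kas}, and the parametrization of singular vectors by their leading terms from \cite{EV}.

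Section \ref{defs} contains the definitions and the classical tools. Section \ref{rankone} deals with $\fsl_2$ and is independent of the later ones. Section \ref{general} treats contragredient Lie algebras. Section \ref{braids} is devoted to quantum groups, finite-dimensional modules and the KZ equations. After a short conclusion, Appendix \ref{expansion} gives the expansion of the recoupling operators used in Section \ref{braids}.

\section{The Racah Lie algebra and the multiplicity spaces}\label{defs}

We work over $\C$. Let $\mathfrak t$ be a finite-dimensional space with a non-degenerate symmetric bilinear form, which identifies it with its dual. Let $\alpha_1,\dots,\alpha_r\in\mathfrak t$ be linearly independent. The numbers $b_{ij}:=(\alpha_i,\alpha_j)$ are arbitrary. The contragredient Lie algebra $\g=\mathfrak n_-\oplus\mathfrak t\oplus\mathfrak n_+$ is generated by the Abelian algebra $\mathfrak t$ and elements $e_i,f_i$ with
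\[
[h,e_i]=(h,\alpha_i)e_i,\qquad [h,f_i]=-(h,\alpha_i)f_i,\qquad [e_i,f_j]=\delta_{ij}\alpha_i,
\]
modulo the largest ideal that meets $\mathfrak t$ trivially. The form extends to a non-degenerate invariant form on $\g$ \cite[Chapter 2]{Kac}.

Choose $\rho$ with $2(\rho,\alpha_i)=b_{ii}$, an orthonormal basis $u_s$ of $\mathfrak t$, and dual bases of root vectors $e_\alpha\in\mathfrak n_+$, $f_\alpha\in\mathfrak n_-$. Roots are counted with multiplicity. We set
\[
Q:=2\rho+\sum_s u_s^2+2\sum_{\alpha>0}f_\alpha e_\alpha,\qquad
\Omega:=\sum_s u_s\otimes u_s+\sum_{\alpha>0}(e_\alpha\otimes f_\alpha+f_\alpha\otimes e_\alpha).
\]
The Casimir operator $Q$ acts by $(\lambda,\lambda+2\rho)$ on the Verma module $M(\lambda)$ and on its irreducible quotient $L(\lambda)$. We denote all highest weight vectors by $v$. For a non-empty $K\subset[n]:=\{1,\dots,n\}$, the intermediate Casimir operator is
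\begin{equation}\label{QK}
Q_K=\sum_{a\in K}Q_a+2\sum_{\{a,b\}\subset K}\Omega_{ab}.
\end{equation}

\begin{definition}
The Racah Lie algebra $\RL{\g}$ is the Lie algebra generated by the operators $Q_K$.
\end{definition}

Let $\Lambda:=\bigoplus_i\mathbb Z\alpha_i$, with its usual partial order and height function $\hgt$. The \emph{degree} of a weight vector is the highest weight minus its weight. For $\beta\geq0$, the multiplicity space $S_\beta$ consists of the vectors of degree $\beta$ in $L(\lambda_1)\otimes\dots\otimes L(\lambda_n)$ that are killed by $\mathfrak n_+$. It is a finite-dimensional module over $\RL{\g}$.

\begin{example}
The oscillator algebra, with relations $[A_-,A_+]=a$ and $[A_0,A_\pm]=\pm A_\pm$, is the case $r=1$, $b_{11}=0$. Take $e_1=A_-$, $f_1=A_+$, $\alpha_1=a$ and $\rho=0$, with $(a,A_0)=-1$ and $(A_0,A_0)=0$. Then $Q=-2(aA_0-A_+A_-)$.
\end{example}

\begin{definition}
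Let $\mu=\sum_im_i\alpha_i>0$. Form the graph with $m_i$ vertices of colour $i$, in which two distinct vertices of colours $i$ and $j$ are joined when $b_{ij}\neq0$. We say that $\mu$ is \emph{connected} if this graph is connected.
\end{definition}

Thus $\mu$ is connected exactly when its support is connected in the Dynkin diagram and it is not of the form $m\alpha_i$ with $m\geq2$ and $b_{ii}=0$.

\begin{lemma}\label{split}
A connected $\mu$ of height at least $2$ is a sum $\mu'+\mu''$ of two connected elements with $(\mu',\mu'')\neq0$.
\end{lemma}

\begin{proof}
Give an edge between colours $i$ and $j$ the weight $b_{ij}$. For a set $A$ of vertices, let $c(A)$ be the total weight of the edges leaving $A$. We need $A$ such that $A$ and its complement are connected and $c(A)\neq0$. In a connected graph every cut is a disjoint union of minimal cuts, and these are the cuts with two connected sides. If there were no such $A$, then $c$ would vanish identically. But for adjacent vertices $x,y$, the number $c(\{x\})+c(\{y\})-c(\{x,y\})$ is twice the weight of their edge.
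\end{proof}

We shall use three classical facts. Here $W$ is a vector space with $2\leq\dim W<\infty$.
\begin{itemize}
\item[(F1)] An irreducible Lie subalgebra of $\gl(W)$ that contains the identity and an operator of rank one is either $\gl(W)$ or $\C\oplus\mathfrak{sp}(W)$ for a symplectic form on $W$. This is Cartan's theorem; see \cite{GQS}.
\item[(F2)] Let a subalgebra of a finite direct sum of simple Lie algebras project onto each summand. Then it is the whole sum, unless two of the projections are identified by an isomorphism of the summands (Goursat's lemma).
\item[(F3)] If a subgroup of $\mathrm{GL}(W)$ acts irreducibly on $\pgl(W)$ and is infinite modulo scalars, then its Zariski closure contains $\mathrm{SL}(W)$ \cite[Section 3]{Ku}.
\end{itemize}
We shall also use that it is a Zariski open condition on a tuple of matrices to generate the full matrix algebra, either as a Lie algebra or as an associative algebra. By Burnside's theorem, irreducibility is therefore an open condition.

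\section{The Racah Lie algebra of $\fsl_2$}\label{rankone}

In this section $q$ is either $1$ or not a root of unity, and $V_j$ is the module of spin $j$ over $\fsl_2$ or $U_q(\fsl_2)$. Fix non-zero spins $j_1,\dots,j_n$ and write
\[
V_{j_1}\otimes\dots\otimes V_{j_p}=\bigoplus_y V_y\otimes M^{p}_y,\qquad M_x:=M^n_x .
\]
Let $T_p$ act by $y(y+1)$ on the part of spin $y$ of the first $p$ factors. A braid gives an isomorphism from the $n$-fold tensor product to a permuted one. Let $\mathfrak N_n\subset\bigoplus_x\gl(M_x)$ be the Lie algebra generated by the pull-backs, along all braids, of the operators $T_p$ of the permuted products. For $q=1$ these pull-backs are the $Q_K$, up to normalization. We have $\mathfrak N_p\subset\mathfrak N_n$ for $p\leq n$.

An \emph{interval} of spins is a set $\{u,u+1,\dots,u'\}$. By the Clebsch--Gordan rule, the spins in $V_{a_1}\otimes\dots\otimes V_{a_p}$ form an interval $I(a_1,\dots,a_p)$. Its top is $s=\sum_k a_k$ and its bottom is $\max(2\max_ka_k-s,\ s-\lfloor s\rfloor)$. It has at least two elements if two of the $a_k$ are non-zero. The eigenvalues of $T_p$ on $M_x$ are the numbers $y(y+1)$ with
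\begin{equation}\label{spectrum}
y\in I(j_1,\dots,j_p)\cap I(j_{p+1},\dots,j_n,x).
\end{equation}
The gap between consecutive eigenvalues is $2y+2$. It increases strictly and determines $y$.

\begin{lemma}\label{fusion}
\textup{(a)} Let $p\geq2$, and let at least two of $j_{p+1},\dots,j_n,x$ be non-zero. If $T_p$ is scalar on $M_x\neq0$, then one of $j_1,\dots,j_n,x$ is the sum of the others, and so $\dim M_x=1$.

\textup{(b)} The spaces $M^3_d$ and $M^3_{d+1}$ are never both one-dimensional.
\end{lemma}

\begin{proof}
(a) Both intervals in \eqref{spectrum} have at least two elements. If they meet in one point, the top of one is the bottom of the other. This number is at least $1$, so the bottom in question is of the form $2\max_k a_k-s$. This is the claim.

(b) Let $a\geq b\geq c$ be the three spins. By (a), $\dim M_d^3=1$ forces $d\in\{0,a-b-c,a+b+c\}$. If $0$ or $a-b-c$ occurs, it is the bottom of $I(a,b,c)$, and its distance to the top $a+b+c$ exceeds $1$.
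\end{proof}

\begin{theorem}\label{spins}
For all $n$ and all non-zero spins, $\mathfrak N_n$ contains $\bigoplus_x\fsl(M_x)$.
\end{theorem}

\begin{proof}
We use induction on $n$. There is nothing to prove for $n\leq2$. Let $n\geq3$ and $\dim M_x\geq2$.

\emph{Step 1: $M_x$ is irreducible.} We have $M_x=\bigoplus_yM^{n-1}_y$, where $y$ runs through an interval. The summands are irreducible under $\mathfrak N_{n-1}$ and are separated by $T_{n-1}$. Suppose that $y$ and $y+1$ occur. The three intervals $I(j_1,\dots,j_{n-2})$, $I(y,j_{n-1})$ and $I(y+1,j_{n-1})$ meet pairwise, so they have a common element $z$. On a multiplicity space of $V_z\otimes V_{j_{n-1}}\otimes V_{j_n}$, the Casimir operator of the last two factors is tridiagonal in the eigenbasis of that of the first two, and the entries next to the diagonal are non-zero (\cite[Section 2.4]{CPV} and \cite[Section 4.2]{CVZ}). This operator is a polynomial in a pull-back of $T_2$. So an invariant subspace contains $M^{n-1}_y$ if and only if it contains $M^{n-1}_{y+1}$.

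\emph{Step 2: the image $\mathfrak k$ of $\mathfrak N_n$ in $\gl(M_x)$ contains an operator of rank one.} If a summand $M_y^{n-1}$ has dimension at least $2$, this follows from the induction hypothesis. Otherwise $T_{n-1}$ has simple spectrum, with eigenvectors $\psi_u,\psi_{u+1},\dots$. Let $\mathfrak k_+$ be the sum of the eigenspaces of $\ad T_{n-1}$ in $\mathfrak k$ with positive eigenvalues. Step 1 and the Poincar\'e--Birkhoff--Witt theorem give $M_x=\mathcal U(\mathfrak k_+)\psi_u$. Hence some eigenvector $X\in\mathfrak k_+$ sends $\psi_u$ to $\psi_{u+1}$. No other pair of eigenvalues of $T_{n-1}$ has difference $2u+2$, so $X$ has rank one.

\emph{Step 3: if $\dim M_x\geq3$, no non-degenerate pairing $M_x\times M_{x'}\to\C$ is invariant under $\mathfrak N_n$ up to a character.} Suppose there is one. The spectrum of $T_p$ on $M_{x'}$ is then a mirror image of its spectrum on $M_x$. As the gaps increase in both, there are at most two eigenvalues. If $n=3$, or if $n=4$ and $x=0$, this contradicts the fact that $T_2$ has simple spectrum.

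In the remaining cases $T_3$ has exactly two eigenvalues, by Lemma \ref{fusion}(a). The gap shows that they belong to the same spins $d,d+1$ on both spaces. The pairing matches the spin $d$ on either side with the spin $d+1$ on the other. By Lemma \ref{fusion}(b), one of $\fsl(M^3_d)$ and $\fsl(M^3_{d+1})$ is non-zero. It lies in $\mathfrak N_3$, and the character vanishes on it. It acts non-trivially on one of two matched eigenspaces and trivially on the other, which is impossible.

\emph{Step 4: conclusion.} By (F1) and Step 3 with $x'=x$, the algebra $\mathfrak N_n$ projects onto each $\pgl(M_x)$. Suppose that two projections are identified as in (F2). An isomorphism $\pgl(M_x)\to\pgl(M_{x'})$ comes from a linear isomorphism $M_x\to M_{x'}$ or, in dimension at least $3$, from a pairing. Step 3 excludes the second case. So the actions of each element of $\mathfrak N_n$ on $M_x$ and $M_{x'}$ are conjugate up to an additive constant.

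For $a<b$, let $T_{ab}$ be a pull-back of $T_2$ along a braid that brings the factors $a,b$ to the first two places. It is not scalar on $M_x$, by Lemma \ref{fusion}(a), so the gaps show that its constant is zero. Its trace does not depend on $q$, and \eqref{QK} gives
\[
\sum_{a<b}\operatorname{tr}_{M_x}T_{ab}=\dim M_x\Big(x(x+1)+(n-2)\sum_aj_a(j_a+1)\Big).
\]
Therefore $x=x'$. By (F2), $\mathfrak N_n$ projects onto $\bigoplus_x\pgl(M_x)$, and its derived algebra is $\bigoplus_x\fsl(M_x)$.
\end{proof}

\begin{corollary}\label{spincor}
The image of $\RL{\fsl_2}$ in $\End(V_{j_1}\otimes\dots\otimes V_{j_n})$ is $\bigoplus_x\fsl(M_x)\oplus\mathfrak z$, where $\mathfrak z$ is spanned by the central components of the $Q_a$ and $Q_{ab}$. If $q$ is not a root of unity, the Zariski closure of the pure braid group in the coloured Jones representation contains $\prod_x\mathrm{SL}(M_x)$.
\end{corollary}

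\begin{proof}
The first statement is the case $q=1$. For the second, the full twist of the first $p$ strands acts by a multiple of $q^{2T_p}$. The eigenvalues of $T_p$ differ by integers. So, modulo scalars, the Lie algebra of the closure contains $T_p$, and likewise all its pull-backs. Apply the theorem and take the derived group.
\end{proof}

\section{The Racah Lie algebra of a contragredient Lie algebra}\label{general}

\subsection{A criterion for generating $\gl(W)$}
Let $\Phi$ be the space of functions of $\gamma\in\Lambda$ spanned by the constants, the linear forms and $(\gamma,\gamma)$. For a word $w=(i_1,\dots,i_p)$ and operators $Z_i$ we write $Z_w=Z_{i_1}\cdots Z_{i_p}$. The weight of $w$ is $\alpha_{i_1}+\dots+\alpha_{i_p}$.

Let $F^1,\dots,F^m$, with $m\geq2$, be spaces graded by the non-negative elements of $\Lambda$. We assume that their components are finite-dimensional, with $\dim F^a_0=1$ and $\dim F^1_{\alpha_i}=1$. Let $W$ be the part of degree $\beta$ of $F^1\otimes\dots\otimes F^m$, and let $W_\gamma\subset W$ be the part where the first factor has degree $\gamma$. For $\phi\in\Phi$, let $\hat\phi$ act on $W_\gamma$ by $\phi(\gamma)$. Suppose that for $\alpha_i\leq\gamma\leq\beta$ we are given surjections $e_i:F^1_\gamma\to F^1_{\gamma-\alpha_i}$ and injections $f_i:F^2_{\gamma-\alpha_i}\to F^2_\gamma$. Then $W_\gamma\neq0$ for all $0\leq\gamma\leq\beta$.

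\begin{proposition}\label{criterion}
Let $\beta$ be connected. An irreducible Lie subalgebra $\mathfrak k\subset\gl(W)$ that contains the operators $X_i:=e_i\otimes f_i$ and $\hat\phi$, $\phi\in\Phi$, is equal to $\gl(W)$.
\end{proposition}

\begin{proof}
We claim that for each connected $\mu\leq\beta$ there is a word $w$ of weight $\mu$ with the following property. For every $\gamma$ with $\mu\leq\gamma\leq\beta$, some element of $\mathfrak k$ lowers the degree of the first factor by $\mu$ and agrees with $X_w$ on $W_\gamma$.

This is clear for $\mu=\alpha_i$. Otherwise write $\mu=\mu'+\mu''$ as in Lemma \ref{split}. By induction we have words $w',w''$, an element $A'$ that agrees with $X_{w'}$ on $W_\gamma$, and an element $A''$ that agrees with $X_{w''}$ on $W_{\gamma-\mu'}$. Let $C\in\mathfrak k$ act on $W_\kappa$ by $(\kappa,\kappa)$. Then $\ad C$ acts on $\Hom(W_\kappa,W_{\kappa-\mu''})$ by
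\[
(\mu'',\mu'')-2(\kappa,\mu'').
\]
Since $(\mu',\mu'')\neq0$, the values for $\kappa=\gamma-\mu'$ and $\kappa=\gamma$ differ. Replace $A''$ by its component in the eigenspace of $\ad C$ for the first value. This leaves it unchanged on $W_{\gamma-\mu'}$ and makes it vanish on $W_\gamma$. Now $[A'',A']$ agrees with $X_{w''}X_{w'}$ on $W_\gamma$, and the claim follows.

Take $\mu=\gamma=\beta$. An operator that lowers the degree by $\beta$ vanishes on every $W_\kappa$ with $\kappa\neq\beta$, so $X_w\in\mathfrak k$. Here $e_w$ is a non-zero linear form on $F^1_\beta$, and $f_w$ maps $F_0^2$ onto a line. Hence $X_w$ has rank one.

By (F1) it remains to consider $\mathfrak k=\C\oplus\mathfrak{sp}(W)$. For each $\phi\in\Phi$, the sum $\phi(\gamma)+\phi(\gamma')$ then has the same value for all pairs such that $W_\gamma$ and $W_{\gamma'}$ are not orthogonal. Linear $\phi$ show that $\gamma+\gamma'$ is constant. Taking $\gamma=0$ and $\gamma=\beta$ shows that the constant is $\beta$. The quadratic $\phi$ now gives $(\gamma,\beta-\gamma)=0$ for all $0\leq\gamma\leq\beta$. By Lemma \ref{split}, $\beta$ is a simple root. Then $W_0$ is dual to the line $W_\beta$, so $\dim W=2$ and $\mathfrak k=\gl(W)$.
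\end{proof}

\subsection{Generic highest weights}

\begin{theorem}\label{generic}
Let $\g$ be a contragredient Lie algebra as in Section \ref{defs}, let $n\geq3$, and let $\beta$ be connected. Let $\lambda_3,\dots,\lambda_{n-1}$ be arbitrary. For $(\lambda_1,\lambda_2,\lambda_n)$ in a non-empty Zariski open subset of $\mathfrak t^3$, the image of $\RL{\g}$ in $\End(S_\beta)$ is $\gl(S_\beta)$.
\end{theorem}

\begin{proof}
Call $\lambda$ \emph{good} if $(\lambda,\lambda+2\rho)\neq0$, the Shapovalov form of $M(\lambda)$ is non-degenerate in degrees $\leq\beta$, and $e_{w'}f_wv\neq0$ for all words $w,w'$ of weight $\beta=\sum_im_i\alpha_i$. The Shapovalov determinants are non-zero polynomials \cite{KK}. The coefficient of $v$ in $e_{w'}f_wv$ is a polynomial with leading term $\prod_im_i!\,(\lambda,\alpha_i)^{m_i}$. So the good weights form a non-empty open set. For good $\lambda$ and in degrees $\leq\beta$, we have $M(\lambda)=L(\lambda)$, the $f_i$ are injective, and their adjoints $e_i$ are surjective. Fix good $\lambda_1$ and $\lambda_2$.

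\emph{Step 1: a model for $S_\beta$.} Let $W$ be the part of degree $\beta$ of $V':=L(\lambda_1)\otimes\dots\otimes L(\lambda_{n-1})$. The map $u\mapsto u\otimes v$ identifies $V'$ with the $\mathfrak n_-$-coinvariants of $V'\otimes M(\lambda_n)$. Hence $\RL{\g}$ acts on $W$; let $\mathfrak l$ be its image. For $a,b<n$ the operator $\Omega_{ab}$ acts as usual, while
\begin{equation}\label{last}
\Omega_{an}=\lambda_n^{(a)}-\sum_{b<n}\sum_{\alpha>0}f_\alpha^{(b)}e_\alpha^{(a)} .
\end{equation}
Superscripts indicate the factor. For good $\lambda_n$ the Shapovalov form identifies $S_\beta$ with the dual of $W$, and the $Q_K$ act by the transposed matrices. The matrices on $W$ are polynomial in $(\lambda_1,\lambda_2,\lambda_n)$. By openness, it suffices to find one $\lambda_n$ with $\mathfrak l=\gl(W)$.

\emph{Step 2: the limiting operators.} For $1<a<n$ put $X_i^a=e_i^{(1)}f_i^{(a)}$ and $Y_i^a=f_i^{(1)}e_i^{(a)}$. We show that they act irreducibly on $W$. Let $U\neq0$ be an invariant subspace. The $Y_i^a$ raise the degree of the first factor, so some non-zero $u\in U$ is killed by all of them. Since $f_i^{(1)}$ is injective, $e_i^{(a)}u=0$ for all $i$ and all $a>1$. Thus $u\in W_\beta$.

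For a suitable word $w$ of weight $\beta$, the vector $X^2_wu$ is a non-zero multiple of $v\otimes f_wv\otimes v\otimes\cdots$. Applying $Y^2_{w'}$ gives a non-zero multiple of $f_{w'}v\otimes v\otimes\cdots$, for every word $w'$ of weight $\beta$. So $W_\beta\subset U$. Finally, the $e_i^{(1)}$ are surjective, so the spaces $X^2_{w_2}\cdots X^{n-1}_{w_{n-1}}W_\beta$ span $W$.

By Proposition \ref{criterion}, the operators $X_i^a$, $Y_i^a$ and $\hat\phi$ generate $\gl(W)$.

\emph{Step 3: large $\lambda_n$.} Consider $D=\sum_{a>1}\Omega_{1a}\in\mathfrak l$. By \eqref{last} the terms $e^{(1)}_\alpha f^{(a)}_\alpha$ cancel, and
\[
D=\lambda_n^{(1)}+\sum_{1<a<n}\sum_su_s^{(1)}u_s^{(a)}-\sum_{\alpha>0}f_\alpha^{(1)}e_\alpha^{(1)}+\sum_{1<a<n}\sum_{\alpha>0}f^{(1)}_\alpha e^{(a)}_\alpha .
\]
The last sum raises the degree of the first factor and does not depend on $\lambda_n$. The value of $Q_1$ shows that $\sum_\alpha f_\alpha^{(1)}e_\alpha^{(1)}$ acts on $W_\gamma$ by $(\lambda_1+\rho,\gamma)-\frac12(\gamma,\gamma)$. So $D$ is block triangular, and its diagonal block on $W_\gamma$ is the scalar
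\[
d(\gamma)=d(0)-(\xi,\gamma)-\tfrac12(\gamma,\gamma),\qquad \xi:=\lambda_2+\dots+\lambda_n+\rho-\beta .
\]

Choose $\xi_0$ with $(\xi_0,\mu)\neq0$ for all non-zero $\mu\in\Lambda$, and choose $\lambda_n$ so that $\xi=t\xi_0$. For large $t$ the $d(\gamma)$ are distinct, so $D$ is diagonalizable. As $t\to\infty$, the operator $(D-d(0))/t$ tends to the one that acts on $W_\gamma$ by $-(\xi_0,\gamma)$. Hence the spectral projector $\Pi_\gamma$ of $D$ tends to the projector on $W_\gamma$.

For large $t$, the number $d(\gamma')-d(\gamma)$ determines $\gamma'-\gamma$. It then determines $\phi(\gamma')-\phi(\gamma)$ for every $\phi\in\Phi$. So if $\phi_t:=\sum_\gamma\phi(\gamma)\Pi_\gamma$, then $\ad\phi_t$ is a polynomial in $\ad D$. The normalizer of $\mathfrak l$ therefore contains the $\phi_t$. With them it contains the components
\[
\sum_\gamma\Pi_{\gamma-\alpha_i}\Omega_{1a}\Pi_\gamma,\qquad \sum_\gamma\Pi_{\gamma+\alpha_i}\Omega_{1a}\Pi_\gamma\qquad(1<a<n).
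\]
These three families tend to $\hat\phi$, $X_i^a$ and $Y_i^a$. By Step 2 and openness they generate $\gl(W)$ for large $t$. So $\mathfrak l$ is an ideal of $\gl(W)$. It contains the non-scalar operator $D$ and the non-zero scalar $Q_1$, hence $\mathfrak l=\gl(W)$.
\end{proof}

\begin{remark}
When all weights are generic, the connectedness of $\beta>0$ is also necessary. If $\beta=\beta'+\beta''$ with disjoint and orthogonal supports, then $S_\beta=S_{\beta'}\otimes S_{\beta''}$ and each $Q_K$ has the form $A\otimes1+1\otimes A'$. If $\beta=m\alpha_i$ with $m\geq2$ and $b_{ii}=0$, then up to constants the $Q_K$ are those of the oscillator algebra. By \cite{CVV} they generate an algebra of dimension at most $(n-1)^2$, whereas $\dim S_\beta=\binom{m+n-2}{m}>n-1$.
\end{remark}

\section{Connection with braid group representations}\label{braids}

The preceding proof makes one weight much larger than the others, so it gives no information on equal weights. For quantum groups all the weights can be sent to infinity independently. This leads to stronger results, also in the classical case.

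\subsection{Verma modules and $q$-oscillators}
From now on $\g$ is simple and finite-dimensional, short roots have squared length $2$, and $q$ is not a root of unity. We fix $n\geq3$ and a connected $\beta$. Only degrees $\leq\beta$ will occur, so we restrict the indices $i,j$ to the support of $\beta$.

Let $E_i,F_i,K_i$ be the usual generators of $U_q(\g)$, with $\Delta(E_i)=E_i\otimes K_i+1\otimes E_i$ and $\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i$. We put $k_i=K_i^{-1}$, $f_i=F_i$ and $e_i=(q^{b_{ii}/2}-q^{-b_{ii}/2})k_iE_i$. Then
\begin{gather}
e_if_j-q^{b_{ij}}f_je_i=\delta_{ij}(1-k_i^2),\label{rel}\\
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad \Delta(f_i)=f_i\otimes1+k_i\otimes f_i.\label{cop}
\end{gather}
Let $\F=\bigoplus_\gamma\F_\gamma$ be the subalgebra generated by the $f_i$. We realize the Verma module of highest weight $\lambda$ on $\F$. Then $f_i$ is left multiplication, and $k_i$ acts on $\F_\gamma$ by $\epsilon_iq^{(\alpha_i,\gamma)}$, where $\epsilon_i=q^{-(\lambda,\alpha_i)}$. By \eqref{rel}, $e_i$ is a polynomial in $\epsilon_i^2$. Its value $\partial_i$ at $\epsilon_i=0$ satisfies the $q$-oscillator relations
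\begin{equation}\label{boson}
\partial_if_j-q^{b_{ij}}f_j\partial_i=\delta_{ij}.
\end{equation}

The common kernel of the $\partial_i$ is $\F_0$, by the non-degeneracy of the Drinfeld pairing \cite[Chapters 6 and 8]{Ja}. As in \cite[Section 3]{Kas}, relation \eqref{boson} and the local nilpotency of $\partial_i$ give
\begin{equation}\label{string}
\F=\bigoplus_{k\geq0}f_i^k\ker\partial_i,\qquad \partial_if_i^ku=\frac{1-q^{kb_{ii}}}{1-q^{b_{ii}}}\,f_i^{k-1}u\quad(u\in\ker\partial_i).
\end{equation}
In particular $f_i$ is injective and $\partial_i$ is surjective. Let $f_i'$ and $\partial_i'$ be the conjugates of $f_i$ and $\partial_i$ by the reversal of words, so that $f_i'$ is right multiplication. They have the same properties.

Let $W$ be the part of degree $\beta$ of $\F^{\otimes(n-1)}$. We number the factors $2,\dots,n$ and denote their degrees by $\gamma_2,\dots,\gamma_n$. For $2\leq a<n$, the operators
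\[
X_i^a:=\partial_i'\otimes f_i,\qquad Y_i^a:=f_i'\otimes\partial_i
\]
act on the factors $a$ and $a+1$.

\begin{proposition}\label{qosc}
The operators $X_i^a$, $Y_i^a$ and the multiplications by $\phi(\gamma_2+\dots+\gamma_b)$, for $\phi\in\Phi$ and $2\leq b\leq n$, generate the Lie algebra $\gl(W)$.
\end{proposition}

\begin{proof}
By Proposition \ref{criterion}, it suffices to show that the associative algebra $\mathcal A$ they generate acts irreducibly. It contains the projectors on the multidegrees.

By \eqref{string}, the pair $X_i^{n-1},Y_i^{n-1}$ splits $W$ into strings with bases $(f_i')^ku'\otimes f_i^{l-k}u$, $0\leq k\leq l$, in the last two factors. Such a string is irreducible of dimension $l+1$, and the two matrices on it depend only on $l$. The operator $\partial_i'f_i'$ on the factor $n-1$ is diagonal in these bases, with non-zero entries that depend only on $k$. By the density theorem its inverse lies in $\mathcal A$.

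Let $\mathcal B$ be the algebra of degree-preserving operators on the last factor whose action on $W$ lies in $\mathcal A$. For $B\in\mathcal B$ we have
\[
X_i^{n-1}(1\otimes B)Y_i^{n-1}=\partial_i'f_i'\otimes f_iB\partial_i,
\]
so $f_iB\partial_i\in\mathcal B$. We show by induction that $\End(\F_\gamma)\subset\mathcal B$ for $\gamma\leq\beta$. This holds for $\gamma=0$. Let $i,j$ be in the support of $\gamma$. By induction $\mathcal B$ contains $f_i\End(\F_{\gamma-\alpha_i})\partial_i$ and $f_j\End(\F_{\gamma-\alpha_j})\partial_j$. For $i\neq j$, the operator $\partial_if_j=q^{b_{ij}}f_j\partial_i$ is non-zero on $\F_{\gamma-\alpha_j}$. Taking products, we see that $\mathcal B$ contains
\[
f_i\Hom(\F_{\gamma-\alpha_j},\F_{\gamma-\alpha_i})\partial_j
\]
for all $i,j$. These spaces span $\End(\F_\gamma)$, because the images of the $f_i$ span $\F_\gamma$ and the $\partial_j$ have no common kernel there.

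Now let $U\neq0$ be invariant. It contains a non-zero vector killed by all the $X_i^a$, since these increase $\sum_aa\hgt\gamma_a$. The $f_i$ are injective, so this vector is killed by the $\partial'_i$ on all factors but the last. It therefore lies in $1\otimes\dots\otimes1\otimes\F_\beta$. By the previous paragraph $U$ contains this whole space. The $\partial_i$ are surjective, so the $Y_w^{n-1}$ produce all vectors supported on the last two factors. The $Y^{n-2}_w$ then produce those supported on the last three, and so on. Hence $U=W$.
\end{proof}

\subsection{Zariski density for $U_q(\g)$}
Consider $n$ Verma modules, with parameters $\epsilon=(\epsilon_{a,i})$, where $\epsilon_{a,i}=q^{-(\lambda_a,\alpha_i)}$. Let $S_\beta(\epsilon)$ be the space of singular vectors of degree $\beta$ in their tensor product. The pure braid group $P_n$ acts on it through the $R$-matrix. Up to scalar factors, the matrices are rational in $\epsilon$.

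Let $K\subset[n]$ be an interval with at least two elements. Suppose that the product of the factors in $K$ is a direct sum of Verma modules in degrees $\leq\beta$. Let $\Pi^K_\delta$ be the projector on the summands generated in degree $\delta$. We write
\[
\phi^K:=\sum_\delta\phi(\delta)\Pi^K_\delta,\qquad \epsilon_K^\mu:=\prod_{a\in K}\prod_i\epsilon_{a,i}^{m_i}\quad\text{for }\mu=\sum_im_i\alpha_i .
\]
The ribbon element acts on a module of highest weight $\lambda$ by $q^{(\lambda,\lambda+2\rho)}$. So the full twist of the strands in $K$ acts by a scalar multiple of
\begin{equation}\label{twist}
\theta_K=\sum_\delta\epsilon_K^{2\delta}\,q^{(\delta,\delta-2\rho)}\,\Pi_\delta^K .
\end{equation}
The following lemma is proved in Appendix \ref{expansion}.

\begin{lemma}\label{first}
For small $\epsilon$ the projectors $\Pi_\delta^K$ exist, and they extend holomorphically to a neighbourhood of $\epsilon=0$. There is a holomorphic family of isomorphisms $W\to S_\beta(\epsilon)$ under which the following hold.
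\begin{itemize}
\item[(a)] The operator $\phi^{[b]}$ is the multiplication by $\phi(\gamma_2+\dots+\gamma_b)$.
\item[(b)] For $2\leq a<n$, the components of $\hgt^{\{a,a+1\}}$ that shift the multidegree as $X_i^a$ and $Y_i^a$ do are, respectively,
\[
-\epsilon_{a,i}\big(X_i^a+O(\epsilon)\big)\qquad\text{and}\qquad-\epsilon_{a,i}\big(Y_i^a+O(\epsilon)\big).
\]
\end{itemize}
\end{lemma}

We say \emph{very general} for points outside a countable union of proper subvarieties.

\begin{theorem}\label{quantum}
Let $\g$ be simple, $q$ not a root of unity, $n\geq3$ and $\beta$ connected. There are $\eta>0$ and $L$ with the following property. Suppose that $0<|\epsilon_{a,i}|<\eta$ for all $a,i$, and that
\begin{equation}\label{nonres}
\epsilon_K^{2\mu}\neq q^l
\end{equation}
for all intervals $K$, all non-zero $\mu\in\Lambda$ with $-2\beta\leq\mu\leq2\beta$, and all integers $|l|\leq L$. Then the Zariski closure of the image of $P_n$ contains $\mathrm{SL}(S_\beta(\epsilon))$.

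The same conclusion holds for very general $\epsilon$, and for very general $\epsilon$ subject to $\lambda_1=\dots=\lambda_n$.
\end{theorem}

\begin{proof}
Let $\mathfrak N\subset\gl(W)$ be the Lie algebra generated by all the $\phi^K$ with $\phi\in\Phi$. By Lemma \ref{first}(a) it contains every linear function of the multidegree. So it contains the homogeneous components of each of its elements. As $\epsilon_{a,i}\neq0$, part (b) shows that it contains operators $X_i^a+O(\epsilon)$ and $Y_i^a+O(\epsilon)$. By Proposition \ref{qosc} and openness, $\mathfrak N=\gl(W)$ if $\eta$ is small enough. We also take $\eta<1$.

Put $L=4\max_{0\leq\delta\leq\beta}|(\delta,\delta-2\rho)|$. By \eqref{twist}, $\Ad\theta_K$ acts on $\Pi^K_{\delta'}\End(W)\Pi^K_\delta$ by
\[
\epsilon_K^{2(\delta'-\delta)}\,q^{(\delta',\delta'-2\rho)-(\delta,\delta-2\rho)}.
\]
By \eqref{nonres} this number determines $\delta'-\delta$. Since $q$ is not a root of unity, it then determines $(\delta',\delta')-(\delta,\delta)$. Hence $\ad\phi^K$ is a polynomial in $\Ad\theta_K$ for every $\phi\in\Phi$. A $P_n$-invariant subspace of $\pgl(W)$ is thus invariant under $\mathfrak N$, so $P_n$ acts irreducibly on $\pgl(W)$. The eigenvalues of $\theta_{[2]}$ for $\delta=\alpha_i$ and $\delta=0$ have ratio $(\epsilon_{1,i}\epsilon_{2,i})^2$, which is not a root of unity. Now (F3) applies.

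The hypotheses hold on a non-empty open set of parameters, and also on a non-empty open set of equal parameters. Irreducibility on $\pgl$ is a Zariski open condition, and the ratio above is a root of unity only on countably many hypersurfaces. This gives the last statement.
\end{proof}

\begin{example}
Take $\g=\fsl_2$, equal weights and $\beta=m\alpha_1$. Then $S_\beta(\epsilon)$ is the representation $W_{n,m}$ of the braid group studied in \cite{JK}, of dimension $\binom{m+n-2}{m}$. For generic parameters it is the Lawrence representation \cite{Ko2}. The cases $m=1$ and $m=2$ are the Burau and Lawrence--Krammer representations. Theorem \ref{quantum} shows that, for very general parameters, the closure contains the special linear group for all $m\geq1$ and $n\geq3$.
\end{example}

\subsection{Finite-dimensional modules and the KZ equations}
The KZ connection with values in $S_\beta$ is
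\[
\nabla_h=d-h\sum_{a<b}\Omega_{ab}\,d\log(z_a-z_b).
\]
Its monodromy is an entire function of $h$. The Taylor coefficients are linear combinations of products of the $\Omega_{ab}$, and the standard generator $A_{ab}$ of $P_n$ acts by $1+2\pi\mathrm{i}h\,\Omega_{ab}+O(h^2)$. For finite-dimensional modules, the Drinfeld--Kohno theorem \cite{Ko1,Dr} states that this representation is isomorphic over $\C[[h]]$ to the one on the corresponding multiplicity space of $U_q(\g)$, with $q=e^{\pi\mathrm{i}h}$.

\begin{theorem}\label{finite}
Let $\g$ be simple, $n\geq3$ and $\beta$ connected. Consider dominant integral weights such that
\begin{equation}\label{hyper}
|(\lambda_a+\lambda_{a+1}+\dots+\lambda_b,\mu)|>N
\end{equation}
for all $1\leq a\leq b\leq n$ and all non-zero $\mu\in\Lambda$ with $-2\beta\leq\mu\leq2\beta$.
\begin{itemize}
\item[(a)] Let $|q|>1$. If $N$ is large enough in terms of $\g,n,\beta,q$, then the Zariski closure of $P_n$ on the multiplicity space of degree $\beta$ of the finite-dimensional $U_q(\g)$-module $L(\lambda_1)\otimes\dots\otimes L(\lambda_n)$ contains the special linear group.
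\item[(b)] If $N$ is large enough in terms of $\g,n,\beta$, then the image of $\RL{\g}$ in $\End(S_\beta)$ is $\gl(S_\beta)$.
\end{itemize}
For a tensor power $L(\lambda)^{\otimes n}$, condition \eqref{hyper} reduces to $|(\lambda,\mu)|>N$.
\end{theorem}

\begin{proof}
(a) The case $a=b$, $\mu=\alpha_i$ of \eqref{hyper} shows that the $\epsilon_{a,i}$ are small. It also shows that $L(\lambda_a)$ agrees with the Verma module in degrees $\leq\beta$. If $2N\geq L$, then \eqref{hyper} implies \eqref{nonres}. So Theorem \ref{quantum} applies.

(b) Apply (a) with a fixed transcendental $q>1$. The action of $P_n$ on $\pgl$ of the multiplicity space is defined over $\mathbb Q(q)$ and is absolutely irreducible. It stays so under the embedding of $\mathbb Q(q)$ in $\C((h))$ given by $q\mapsto e^{\pi\mathrm{i}h}$. By the Drinfeld--Kohno theorem, the monodromy of $\nabla_h$ acts irreducibly on $\pgl(S_\beta)((h))$.

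Let $\mathfrak l$ be the image of $\RL{\g}$ in $\pgl(S_\beta)$. It is stable under the $\ad\Omega_{ab}$, so $\mathfrak l((h))$ is stable under the monodromy. It is non-zero, since otherwise the monodromy would be scalar. Hence $\mathfrak l=\pgl(S_\beta)$. Finally, $Q_1$ is a non-zero scalar.
\end{proof}

\begin{remark}
It is not enough that the weights be far from the walls of the dominant chamber. Take $\g=\fsl_3$, self-dual weights and $\beta=\alpha_1+\alpha_2$. The diagram automorphism induces a non-scalar involution of $S_\beta$ that commutes with every $Q_K$. Here \eqref{hyper} fails for $\mu=\alpha_1-\alpha_2$.
\end{remark}

\begin{corollary}\label{KZ}
In the situations of Theorem \ref{generic}, of Theorem \ref{finite}\textup{(b)}, and of Theorem \ref{spins} with $q=1$, the Zariski closure of the monodromy of $\nabla_h$ contains $\mathrm{SL}(S_\beta)$ for all $h$ outside a countable set.
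\end{corollary}

\begin{proof}
We may assume that $\dim S_\beta\geq2$. The operators $(\Ad A_{ab}-1)/(2\pi\mathrm{i}h)$ on $\pgl(S_\beta)$ are entire in $h$. At $h=0$ they are the $\ad\Omega_{ab}$, which act irreducibly. So they act irreducibly for $h$ outside a discrete set. Some $\Omega_{ab}$ is not scalar. For each $k\geq1$, the equation $(\Ad A_{ab})^k=1$ then fails at first order in $h$, so it has countably many solutions. Now apply (F3).
\end{proof}

Since $\nabla_h$ has regular singularities, this closure is its differential Galois group. The entries of a fundamental solution therefore generate a field of transcendence degree at least $(\dim S_\beta)^2-1$ over $\C(z_1,\dots,z_n)$.

\section{Conclusion}
The algebra $\fsl_{n-1}$ behind the multivariate Krawtchouk polynomials owes its existence to the isotropy of the root of the oscillator algebra. For every connected $\beta$ and generic weights, the intermediate Casimir operators generate all operators on $S_\beta$ by commutators, and the associated braid group images are as large as possible. In particular, the quadratic Casimir operators, which cannot resolve the multiplicities of a product of two modules, resolve them generically once a third factor is present.

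Some cases remain open. The constant $N$ of Theorem \ref{finite} is not explicit, and in rank at least two we have not classified the weights for which the conclusion fails. Roots of unity are not covered, because the proofs recover the quadratic term $(\gamma,\gamma)$ from the eigenvalues of the twists.

\appendix

\section{Expansion of the recoupling operators}\label{expansion}

We prove Lemma \ref{first}. All spaces are truncated to degrees $\leq\beta$, and $O(\epsilon^2)$ refers to the total degree in all the variables $\epsilon_{a,i}$. The factors of $\F^{\otimes n}$ have degrees $\gamma_1,\dots,\gamma_n$, and we use the notation $X_i^a,Y_i^a$ also for $a=1$.

Let $K=\{a,\dots,b\}$ with $a<b$. By \eqref{cop}, the diagonal action on the factors in $K$ is
\begin{equation}\label{diag}
f_{i,K}=\sum_{c\in K}k_i^{(a)}\cdots k_i^{(c-1)}f_i^{(c)},\qquad e_{i,K}=\sum_{c\in K}k_i^{(a)}\cdots k_i^{(c-1)}e_i^{(c)}.
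\end{equation}
These operators are polynomial in $\epsilon$, and
\[
f_{i,K}=f_i^{(a)}+k_i^{(a)}f_i^{(a+1)}+O(\epsilon^2),\qquad e_{i,K}=\partial_i^{(a)}+k_i^{(a)}\partial_i^{(a+1)}+O(\epsilon^2).
\]

\emph{Singular vectors.} At $\epsilon=0$, the common kernel of the $e_{i,K}$ in $\F^{\otimes|K|}$ is $1\otimes\F^{\otimes(|K|-1)}$. For generic $\epsilon$ the tensor product is a direct sum of irreducible Verma modules, and comparing characters shows that the kernel has the same graded dimension. By semicontinuity this dimension is constant near $0$. So for each $y\in\F^{\otimes(|K|-1)}$ there is a unique singular vector $\hat y$ whose component with $\gamma_a=0$ is $1\otimes y$, and it is holomorphic in $\epsilon$. Solving $e_{i,K}\hat y=0$ at first order gives
\[
\hat y=1\otimes y-\sum_i\epsilon_{a,i}\,f_i\otimes\partial_i^{(a+1)}y+O(\epsilon^2).
\]

\emph{The projectors.} Define $J_K(x\otimes y)=x\cdot\hat y$, where $x\in\F$ acts through \eqref{diag}. The primed version of \eqref{boson} gives
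\[
\partial_i'(f_{j_1}\cdots f_{j_m})=\sum_{p:\,j_p=i}q^{(\alpha_i,\,\alpha_{j_{p+1}}+\dots+\alpha_{j_m})}f_{j_1}\cdots f_{j_{p-1}}f_{j_{p+1}}\cdots f_{j_m}.
\]
Hence
\[
x\cdot(1\otimes y)=x\otimes y+\sum_i\epsilon_{a,i}\,\partial_i'x\otimes f_i^{(a+1)}y+O(\epsilon^2),
\]
and therefore
\[
J_K=1+Z_a+O(\epsilon^2),\qquad Z_a:=\sum_i\epsilon_{a,i}(X_i^a-Y_i^a).
\]
In particular $J_K$ is invertible near $0$. This says that the tensor product is the direct sum of the Verma modules generated by the $\hat y$, as $y$ runs through a homogeneous basis. Let $P^K_\delta$ be the projector on $\gamma_{a+1}+\dots+\gamma_b=\delta$. We obtain
\begin{equation}\label{proj}
\Pi^K_\delta=J_KP_\delta^KJ_K^{-1}=P^K_\delta+[Z_a,P^K_\delta]+O(\epsilon^2).
\end{equation}
If $K\subset K'$, then $\Pi^K_\delta$ commutes with the diagonal action on the factors in $K'$, and hence with the $\Pi^{K'}_{\delta'}$.

\emph{The isomorphism.} For $y\in W$ of multidegree $(\gamma_2,\dots,\gamma_n)$, put $\delta_b=\gamma_2+\dots+\gamma_b$ and
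\[
\Psi(y):=\Pi^{[2]}_{\delta_2}\Pi^{[3]}_{\delta_3}\cdots\Pi^{[n]}_{\delta_n}(1\otimes y).
\]
Since $\delta_n=\beta$, this vector lies in $S_\beta(\epsilon)$. Let $\pi$ be the projection on $\gamma_1=0$, with values in $W$. The operator $Z_1$ changes $\gamma_1$, so \eqref{proj} gives $\pi\Psi=1+O(\epsilon^2)$. Thus $\Psi:W\to S_\beta(\epsilon)$ is an isomorphism near $0$, and (a) holds by construction.

For $a\geq2$, the operator $\hgt^{\{a,a+1\}}$ commutes with $\pi$. So $H:=\Psi^{-1}\hgt^{\{a,a+1\}}\Psi$ is the conjugate by $\pi\Psi$ of the action of $\hgt^{\{a,a+1\}}$ on the factors $a,a+1$ of $W$. By \eqref{proj},
\begin{equation}\label{H}
H=\hgt(\gamma_{a+1})-\sum_i\epsilon_{a,i}(X_i^a+Y_i^a)+O(\epsilon^2).
\end{equation}

\emph{Divisibility.} Fix $a$ and $i$. Let $s$ be the multiplication by $(-1)^m$, where $m$ is the coefficient of $\alpha_i$ in $\gamma_{a+1}+\dots+\gamma_n$. On a single factor, $e_j$ depends only on the squares of the parameters. So \eqref{diag} shows that changing the sign of $\epsilon_{a,i}$ conjugates each $e_{j,K}$ and $f_{j,K}$ by $s$, up to an overall sign. It therefore conjugates all the $\Pi_\delta^K$ by $s$, and with them $\Psi$ and $H$.

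The two components of $H$ considered in (b) anticommute with $s$. They are thus odd functions of $\epsilon_{a,i}$, and hence divisible by $\epsilon_{a,i}$. By \eqref{H}, the quotients take the values $-X_i^a$ and $-Y_i^a$ at $\epsilon=0$. This proves (b). \qed

\begin{thebibliography}{99}

\bibitem{CGPV} N. Cramp\'e, J. Gaboriaud, L. Poulain d'Andecy, L. Vinet, Racah algebras, the centralizer $Z_n(\mathfrak{sl}_2)$ and its Hilbert--Poincar\'e series. arXiv:2105.01086.

\bibitem{CPV} N. Cramp\'e, L. Poulain d'Andecy, L. Vinet, Temperley--Lieb, Brauer and Racah algebras and other centralizers of $\mathfrak{su}(2)$. arXiv:1905.06346.

\bibitem{CVV} N. Cramp\'e, W. van de Vijver, L. Vinet, Racah problems for the oscillator algebra, the Lie algebra $\mathfrak{sl}_n$, and multivariate Krawtchouk polynomials. arXiv:1909.12643.

\bibitem{CVZ} N. Cramp\'e, L. Vinet, M. Zaimi, Temperley--Lieb, Birman--Murakami--Wenzl and Askey--Wilson algebras and other centralizers of $U_q(\mathfrak{sl}_2)$. arXiv:2008.04905.

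\bibitem{DGVV} H. De Bie, V. X. Genest, W. van de Vijver, L. Vinet, A higher rank Racah algebra and the $\mathbb Z_2^n$ Laplace--Dunkl operator. J. Phys. A 51 (2018), 025203.

\bibitem{DGS} R. Detcherry, P. Godfard, R. Santharoubane, On the density and surjectivity of $\mathrm{SO}(3)$-Witten--Reshetikhin--Turaev quantum representations. arXiv:2607.09633.

\bibitem{Dr} V. G. Drinfeld, Quasi-Hopf algebras. Leningrad Math. J. 1 (1990), 1419--1457.

\bibitem{EV} P. Etingof, A. Varchenko, Exchange dynamical quantum groups. Comm. Math. Phys. 205 (1999), 19--52.

\bibitem{FLW} M. Freedman, M. Larsen, Z. Wang, The two-eigenvalue problem and density of Jones representation of braid groups. Comm. Math. Phys. 228 (2002), 177--199.

\bibitem{GZ} Ya. I. Granovskii, A. S. Zhedanov, Nature of the symmetry group of the $6j$-symbol. Sov. Phys. JETP 67 (1988), 1982--1985.

\bibitem{GQS} V. Guillemin, D. Quillen, S. Sternberg, The classification of the irreducible complex algebras of infinite type. J. Analyse Math. 18 (1967), 107--112.

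\bibitem{JK} C. Jackson, T. Kerler, The Lawrence--Krammer--Bigelow representations of the braid groups via $U_q(\mathfrak{sl}_2)$. arXiv:0912.2114.

\bibitem{Ja} J. C. Jantzen, Lectures on Quantum Groups. American Mathematical Society, 1996.

\bibitem{Kac} V. G. Kac, Infinite Dimensional Lie Algebras, third edition. Cambridge University Press, 1990.

\bibitem{KK} V. G. Kac, D. A. Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras. Adv. Math. 34 (1979), 97--108.

\bibitem{Kas} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras. Duke Math. J. 63 (1991), 465--516.

\bibitem{KBLW} J. Kempe, D. Bacon, D. A. Lidar, K. B. Whaley, Theory of decoherence-free fault-tolerant universal quantum computation. Phys. Rev. A 63 (2001), 042307.

\bibitem{Ko1} T. Kohno, Monodromy representations of braid groups and Yang--Baxter equations. Ann. Inst. Fourier 37 (1987), 139--160.

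\bibitem{Ko2} T. Kohno, Quantum and homological representations of braid groups. In: Configuration Spaces, Edizioni della Normale, 2012, 355--372.

\bibitem{Ku} G. Kuperberg, Denseness and Zariski denseness of Jones braid representations. Geom. Topol. 15 (2011), 11--39.

\bibitem{LTV} A. Lacabanne, D. Tubbenhauer, P. Vaz, Verma Howe duality and LKB representations. arXiv:2207.09124.

\bibitem{La} R. J. Lawrence, Homological representations of the Hecke algebra. Comm. Math. Phys. 135 (1990), 141--191.

\bibitem{M1} I. Marin, L'alg\`ebre de Lie des transpositions. J. Algebra 310 (2007), 742--774.

\bibitem{M2} I. Marin, Sur les repr\'esentations de Krammer g\'en\'eriques. Ann. Inst. Fourier 57 (2007), 1883--1925.

\bibitem{M3} I. Marin, Braids inside the Birman--Wenzl--Murakami algebra. Algebr. Geom. Topol. 10 (2010), 1865--1886.

\bibitem{MTL} J. J. Millson, V. Toledano Laredo, Casimir operators and monodromy representations of generalised braid groups. arXiv:math/0305062.

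\bibitem{St} A. Stoimenow, The density of Lawrence--Krammer and non-conjugate braid representations of links. arXiv:0809.0033.

\end{thebibliography}

\end{document}
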